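\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\dead}{\varnothing}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\und}{\underline}

\title{Sharp extinction asymptotics and cutoff for current reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
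\maketitle

\begin{abstract}
We study the random walk with death in $[-N,N]$ that describes a discrepancy between two symmetric exclusion processes with current reservoirs. For reservoirs of any fixed size and strength, its survival probability lies between two constant multiples of $e^{-\la_Nt}$, uniformly in $N$, $t$ and the initial state. Here $\la_N$ is the spectral gap of the particle system, and $N^2\la_N$ converges to an explicit constant $\la$. We also find an asymptotic equivalent of the survival probability, uniform in time, and the limit law of the surviving walk. Finally, we determine the total variation distance to stationarity up to constant factors and prove cutoff at time $N^2\log N/(2\la)$ with a window of order $N^2$.
\end{abstract}

\section{Introduction}

Take two exclusion processes on $\La_N=[-N,N]\cap\mathbb Z$ which differ at one site, and drive them with the same clocks. They keep differing at one site until a boundary event makes them equal. The position $z_t$ of the discrepancy is a random walk with death, and the smaller configuration is its environment. We consider \emph{current reservoirs}: at rate $j/(2N)$ a particle is added to the last $K$ sites, and at the same rate one is removed from the first $K$ sites, whenever this is possible. The walk can die on the right only if the rest of the block is full, and on the left only if the rest of the block is empty. For $K\ge2$ its lifetime therefore depends on an environment which is out of equilibrium.

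The model is due to De Masi, Presutti, Tsagkarogiannis and Vares, who obtained its hydrodynamic limit \cite{jsp}, correlation bounds \cite{pro} and the stationary profile \cite{jsp2}; see \cite{EGN} for more general rates. In \cite{ext} they proved, for $K=2$, that the walk survives up to time $t$ with probability at most $c\exp\{-bN^{-2}t\}$, with unspecified $b,c>0$. In \cite{gap} they bounded the total variation distance to stationarity by $cN\exp\{-bN^{-2}t\}$. They point out that the arguments extend to any fixed $K$ and that the order $N^{-2}$ is correct. We know of no later improvement of these bounds for $K\ge2$.

More is known for the closed exclusion process \cite{Lacoin,HKS} and for reservoirs that act on single sites \cite{GNS,GJMM,Salez,Tran,SS}. In those models, and in ours when $K=1$, the mean density solves a closed linear equation and a discrepancy is a Markov chain by itself. Both properties fail for $K\ge2$. For a nonlinear reaction acting in the bulk, cutoff was proved by Tran \cite{Tran2}.

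We prove the optimal form of the bounds in \cite{ext,gap}, for all $K$ and $j$. The survival probability is comparable to $e^{-\la_Nt}$ at all times, where $\la_N$ is the spectral gap. The limit of $N^2\la_N$ is the principal eigenvalue of the linearized hydrodynamic equation, and the prefactor is also given by that equation. In the total variation bound, the correct prefactor is $\sqrt N$.

From \cite{ext} we take the idea of examining the walk over a short time window in which the reservoirs are inactive, and of comparing stirring with independent particles in that window. The main additions are a bound on the second differences of the principal eigenfunction, which gives uniformity in time, and a smoothing estimate for the semigroup, which gives cutoff. The smoothing estimate combines a coin reversal as in Morris \cite{Morris}, a Nash argument in a degenerate environment (compare \cite{MO}), an integration by parts in the manner of Bismut \cite{Bismut}, and an explicit null control for the heat equation \cite{MRR}. The lower bound on the mixing time uses Wilson's method \cite{Wilson}.

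\section{Model and results}

Fix $j>0$ and an integer $K\ge1$, and let $N\ge K$. Put $I_+=\{N-K+1,\dots,N\}$, $I_-=-I_+$ and $I=I_+\cup I_-$. For $\eta\in\{0,1\}^{\La_N}$, the map $B_+$ fills the rightmost empty site of $I_+$, and $B_-$ empties the leftmost occupied site of $I_-$. Each does nothing if there is no such site. With $\eta^{x,y}$ denoting $\eta$ after exchanging the values at $x$ and $y$, the generator is
\begin{equation}\label{gen}
Lf(\eta)=\frac12\sum_{x=-N}^{N-1}\big[f(\eta^{x,x+1})-f(\eta)\big]+\frac j{2N}\sum_\pm\big[f(B_\pm\eta)-f(\eta)\big].
\end{equation}
The process is irreducible. We write $P_t=e^{tL}$, $\mu$ for the stationary measure, and $\la_N$ for the spectral gap, that is, the smallest real part of a nonzero eigenvalue of $-L$.

Realize the process with independent Poisson clocks, one for each bond and two boundary clocks, and call $\cF_t$ their filtration. The bond clocks alone define the \emph{stirring trajectories}. If $\eta(z)=0$, let $\eta_t$ and $\xi_t$ start from $\eta$ and $\eta+\delta_z$ and use the same clocks. Then $\xi_t=\eta_t+\delta_{z_t}$ with $z_t\in\La_N\cup\{\dead\}$ and $\delta_\dead=0$. The walk $z_t$ follows the stirring, except in two cases.
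\begin{itemize}
\item The $+$ clock rings and the walk is at the rightmost empty site of $I_+$. It jumps to the next empty site of $I_+$, and dies if there is none.
\item The $-$ clock rings and the walk is in $I_-$ with no particle to its left. It jumps to the site of the particle being removed, and dies if $I_-$ has no particle.
\end{itemize}
For $K=2$ this is the process of \cite{ext}. We denote its law by $\PP_{z,\eta}$ and set
\[
S_t=S_t(z,\eta)=\PP_{z,\eta}[z_t\ne\dead].
\]
Define $\alpha\in(1/2,1)$, $\omega\in(0,\pi/2)$ and $\la$ by
\begin{equation}\label{deflam}
\alpha-\tfrac12=j(1-\alpha^K),\qquad \omega\tan\omega=jK\alpha^{K-1},\qquad \la=\omega^2/2 .
\end{equation}
For $K=2$ the middle equation reads $\omega\tan\omega=\sqrt{1+2j+4j^2}-1$.

\begin{theorem}\label{T1}
There are $c,C>0$, depending only on $j$ and $K$, such that for all $N\ge K$, all initial data with $z\ne\dead$ and all $t\ge0$,
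\begin{equation}\label{main}
c\,e^{-\la_Nt}\le \PP_{z,\eta}[z_t\ne\dead]\le C\,e^{-\la_Nt}.
\end{equation}
Moreover, $|N^2\la_N-\la|\le CN^{-1/6}$.
\end{theorem}

To identify the prefactor, consider the hydrodynamic equation on $[-1,1]$ and its linearization:
\begin{equation}\label{pde}
\begin{aligned}
\partial_\tau\rho&=\tfrac12\partial_r^2\rho, &\partial_r\rho|_{r=1}&=j(1-\rho^K), &\partial_r\rho|_{r=-1}&=j\big(1-(1-\rho)^K\big),\\
\partial_\tau u&=\tfrac12\partial_r^2u, &\partial_ru|_{r=1}&=-jK\rho^{K-1}u, &\partial_ru|_{r=-1}&=jK(1-\rho)^{K-1}u .
\end{aligned}
\end{equation}
The initial data are $\rho_0$ and $\delta_{r_0}$, and solutions are meant in the mild sense \eqref{mild1}--\eqref{mild2}. Put $U(\tau)=\int_{-1}^1u(r,\tau)\dd r$, with $U(0)=1$. The stationary profile is $\rho^{\rm st}(r)=\frac12+(\alpha-\frac12)r$.

\begin{theorem}\label{T2}
Let $(z^N,\eta^N)$ be initial data with $z^N\ne\dead$.
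\begin{itemize}
\item[(a)] If $t_N/N^2\to\infty$, the law of $z_{t_N}/N$ given $z_{t_N}\ne\dead$ converges weakly to $\nu(\mathrm dr)=\frac{\omega}{2\sin\omega}\cos(\omega r)\dd r$.
\item[(b)] If $z^N/N\to r_0$ and $N^{-1}\sum_x\eta^N(x)\delta_{x/N}\to\rho_0(r)\dd r$ weakly, then $\mathfrak a=\lim_{\tau\to\infty}e^{\la\tau}U(\tau)$ exists in $(0,\infty)$, and
\[
\lim_{N\to\infty}\ \sup_{t\ge0}\ \left|\frac{e^{\la_Nt}\,S_t(z^N,\eta^N)}{e^{\la t/N^2}\,U(t/N^2)}-1\right|=0 .
\]
In particular, $S_{t_N}\sim\mathfrak a\,e^{-\la_Nt_N}$ whenever $t_N/N^2\to\infty$.
\end{itemize}
\end{theorem}

For $\rho_0=\rho^{\rm st}$, expansion in eigenfunctions gives $\mathfrak a=4\sin\omega\cos(\omega r_0)/(2\omega+\sin2\omega)$.

The last result concerns $d_N(t)=\max_\eta\max_A|P_t\one_A(\eta)-\mu(A)|$.

\begin{theorem}\label{T3}
There are $c,C>0$, depending only on $j$ and $K$, such that for all $N\ge K$ and $t\ge0$,
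\[
c\min\{1,\sqrt N\,e^{-\la_Nt}\}\le d_N(t)\le C\sqrt N\,e^{-\la_Nt},\qquad 1-d_N(t)\le CN^{-1}e^{2\la_Nt}.
\]
Hence, for every $\delta\in(0,1)$,
\[
\inf\{t:d_N(t)\le\delta\}=\frac{N^2\log N}{2\la}+O_\delta(N^2).
\]
\end{theorem}

\begin{remark}
By \eqref{deflam}, $\la\le\frac12jK(\frac12+j)^{K-1}$. Thus for $j<1/2$ the rate is exponentially small in $K$. We do not claim that the exponent $1/6$ is optimal, and we do not determine the cutoff profile.
\end{remark}

\section{The principal eigenfunction}

From now on $\eps=N^{-1}$. The constants $c,C>0$ may change from line to line. They depend only on $j$, $K$ and any subscripts shown. We use the scales
\[
\ga=N^{-1/6},\qquad \ell=\lfloor N^{2/5}\rfloor,\qquad R=\ell^2,\qquad T_*=N^2\log^2N,\qquad \kappa(t)=(1+t)^{-1/2}+\eps,
\]
and note that $\eps R\le\ga$. An event is \emph{negligible} if its probability is at most $Ce^{-c\log^4N}$.

Let $\nabla_zf(\eta)$ be the value of $f$ with $\eta(z)$ set to $1$ minus its value with $\eta(z)$ set to $0$, and let $\nabla_\dead f=0$. Let $D_xf(\eta)=f(\eta^{x,x+1})-f(\eta)$. The norms $\|\nabla f\|$, $\|Df\|$ and $\|\nabla^2f\|$ are the maxima of $|\nabla_zf|$, $|D_xf|$ and $|\nabla_y\nabla_zf|$ over all sites and configurations. Put
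\[
\Gamma f=Lf^2-2fLf=\frac12\sum_x(D_xf)^2+\frac{\eps j}2\sum_\pm(f\circ B_\pm-f)^2 .
\]
The martingale $s\mapsto P_{t-s}f(\eta_s)$ has predictable quadratic variation $\int\Gamma(P_{t-s}f)(\eta_s)\dd s$.

By the construction of the walk,
\begin{equation}\label{inter}
\nabla_zP_tf(\eta)=\EE_{z,\eta}\big[\nabla_{z_t}f(\eta_t)\big].
\end{equation}
Changing one site at a time, we deduce
\begin{equation}\label{contr}
\|\nabla P_tf\|\le\|\nabla f\|\max_{z,\eta}S_t(z,\eta),\qquad \|P_tf-\mu(f)\|_\infty\le(2N+1)\|\nabla P_tf\| .
\end{equation}

The states $(z,\eta)$ with $z\ne\dead$ all communicate, since the walk can be kept at the origin while particles are added or removed. By the Perron--Frobenius theorem there is $\la'>0$ such that $h(z,\eta)=\lim_{t\to\infty}e^{\la't}S_t(z,\eta)$ exists and is positive. If $M(\eta)=\sum_x\eta(x)$, then \eqref{inter} gives $\nabla_zP_tM=S_t(z,\cdot)$. Hence $\Phi=\lim_{t\to\infty}e^{\la't}(P_tM-\mu(M))$ exists, and it is a nonconstant eigenfunction of $-L$ with eigenvalue $\la'$. By \eqref{contr}, every nonzero eigenvalue of $-L$ has real part at least $\la'$. Therefore $\la'=\la_N$, and
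\begin{equation}\label{Phi}
L\Phi=-\la_N\Phi,\qquad \mu(\Phi)=0,\qquad \nabla_z\Phi(\eta)=h(z,\eta)>0 .
\end{equation}
We use the last identity to define $h(z,\eta)$ also when $\eta(z)=1$, and we set $h(\dead,\cdot)=0$ and $H=\max h$. Since $e^{-\la_Nt}h(z,\eta)=\EE_{z,\eta}[h(z_t,\eta_t)]$,
\begin{equation}\label{sandwich}
\frac{\min h}{H}\,e^{-\la_Nt}\le S_t\le\frac H{\min h}\,e^{-\la_Nt},
\end{equation}
where the minimum is over $z\ne\dead$. For fixed $N$, Theorems \ref{T1} and \ref{T3} follow, with constants depending on $N$, from \eqref{contr}, \eqref{sandwich} and the test function $\Phi$. So we assume that $N$ is large.

Let $\cL^0$ and $p_t$ be the generator and the symmetric kernel of one stirring trajectory. This is the rate one simple random walk with jumps out of $\La_N$ suppressed. We use the standard bounds
\begin{equation}\label{rw}
\begin{gathered}
p_t(x,y)\le C\kappa(t),\qquad p_{N^2}(x,y)\ge c\eps,\\
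|p_t(x,y)-p_t(x+1,y)|\le\frac C{1+t},\qquad \sum_y|p_t(x,y)-p_t(x+1,y)|\le\frac C{\sqrt{1+t}},
\end{gathered}
\end{equation}
which come from the method of images and the local limit theorem \cite{LL}, or from the cosine expansion of $p_t$. A ring of the $\pm$ clock kills the walk exactly when $\chi_\pm=1$, where
\[
\chi_+(z,\eta)=\one_{z\in I_+}\prod_{y\in I_+\setminus\{z\}}\eta(y),\qquad \chi_-(z,\eta)=\one_{z\in I_-}\prod_{y\in I_-\setminus\{z\}}(1-\eta(y)).
\]
Functions of $z$ are always extended by $0$ at $\dead$. On such a function $f$, the generator $\cL$ of $(z_t,\eta_t)$ acts as
\begin{equation}\label{genz}
\cL f(z,\eta)=\cL^0f(z)-\frac{\eps j}2\sum_\pm\chi_\pm(z,\eta)f(\pm N)+O\Big(\eps\one_{z\in I}\max_x|f(x+1)-f(x)|\Big).
\end{equation}
Set $\pi_t(x)=\PP_{z,\eta}[z_t=x]$ and $\beta_\pm(t)=\EE_{z,\eta}[\chi_\pm(z_t,\eta_t)]$. Applying \eqref{genz} to $p_{t-s}(\cdot,x)$ gives
\begin{equation}\label{duh}
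\pi_t(x)=p_t(z,x)-\frac{\eps j}2\sum_\pm\int_0^tp_{t-s}(\pm N,x)\beta_\pm(s)\dd s+O\Big(\eps\int_0^t\frac{\pi_s(I)}{1+t-s}\dd s\Big).
\end{equation}
The following a priori bounds are proved in the Appendix.

\begin{lemma}\label{basic}
For all initial data and $t\ge0$:
\begin{itemize}
\item[(i)] $\pi_{t+N^2}(A)\ge c_aS_t$ if $A\subset\La_N$ and $|A|\ge aN$. In particular, $S_{t+N^2}\ge cS_t$.
\item[(ii)] $\pi_t(x)\le C\kappa(t)S_t$ for all $x\in\La_N$.
\item[(iii)] $\|DP_tf\|\le C\kappa(t)\|\nabla f\|$.
\item[(iv)] If $t\le T_*$, the event $|f(\eta_t)-P_tf(\eta_0)|>\|\nabla f\|N^{1/2}\log^3N$ is negligible, uniformly in $f$.
\end{itemize}
\end{lemma}

By (i), $S_{(t-T_*)_+}\le e^{C\log^2N}S_t$. The Markov property at time $(t-T_*)_+$ then gives, for every set $\mathcal B$ of configurations,
\begin{equation}\label{transfer}
\PP_{z,\eta}[\eta_t\in\mathcal B\mid z_t\ne\dead]\le e^{C\log^2N}\max_\zeta P_{t\wedge T_*}\one_{\mathcal B}(\zeta).
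\end{equation}
This lets us discard negligible events of the environment even after conditioning on survival.

Theorem \ref{T1} rests on two statements, proved in Sections \ref{s:rate} and \ref{s:second}.
\begin{itemize}
\item For all initial data and all $t\ge0$,
\begin{equation}\label{rate}
|\log S_t+\la\eps^2t|\le C(1+\ga\eps^2t).
\end{equation}
\item The principal eigenfunction is almost affine:
\begin{equation}\label{second}
\|\nabla^2\Phi\|\le CH\eps\log N .
\end{equation}
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T1}]
Letting $t\to\infty$ in \eqref{rate} gives $|N^2\la_N-\la|\le C\ga$. Then \eqref{rate} also gives \eqref{main} for $t\le T_*$. By \eqref{sandwich}, it remains to prove $\min h\ge cH$.

Lemma \ref{basic}(iii), with $f=\Phi$ and $t=N^2$, gives
\begin{equation}\label{DPhi}
\|D\Phi\|\le C\eps H .
\end{equation}
The transposition of $y$ and $z$ is a product of fewer than $2|y-z|$ adjacent ones, so $|h(y,\eta^{y,z})-h(z,\eta)|\le C\eps H|y-z|$. Also $|h(y,\eta^{y,z})-h(y,\eta)|\le\|\nabla^2\Phi\|$. Thus $\bar h(y)=\mu(h(y,\cdot))$ satisfies
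\begin{equation}\label{hlip}
|\bar h(y)-\bar h(z)|\le C\eps H\big(|y-z|+\log N\big).
\end{equation}

Now apply Lemma \ref{basic}(iv) and \eqref{contr} to $f=h(y,\cdot)$ at time $T_*$. We have $\|\nabla f\|\le CH\eps\log N$ and $\max S_{T_*}\le Ce^{-c\log^2N}$. Therefore the event $\max_y|h(y,\eta_{T_*})-\bar h(y)|>\ga H$ is negligible, for every initial configuration. By \eqref{transfer},
\begin{equation}\label{hbar}
\frac{e^{-\la_Nt}h(z,\eta)}{S_t(z,\eta)}=\EE_{z,\eta}\big[\bar h(z_t)\mid z_t\ne\dead\big]+O(\ga H),\qquad t\ge T_* .
\end{equation}
Take $t=T_*$, so that the left side is comparable to $h(z,\eta)$. Choosing $(z,\eta)$ to maximize $h$, we get $\max\bar h\ge cH$. By \eqref{hlip}, $\bar h\ge cH$ on at least $cN$ sites. By Lemma \ref{basic}(i), the conditional expectation in \eqref{hbar} is then at least $cH$ for every $(z,\eta)$. This proves $\min h\ge cH$.
\end{proof}

Letting $t\to\infty$ in \eqref{main}, we also obtain
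\begin{equation}\label{hbounds}
c\le h\le C .
\end{equation}

\section{Proof of \eqref{rate}}\label{s:rate}

Write $\langle g,\eta\rangle=\sum_xg(x)\eta(x)$, $\rho_t(x)=\EE[\eta_t(x)]$ and $\bar\rho(x)=\rho^{\rm st}(\eps x)$. Let $\cW$ consist of the two probability vectors $p_R(\pm N,\cdot)$ and of the uniform distributions on intervals of $\ell$ sites. Put $A_\pm(\eta)=\langle p_R(\pm N,\cdot),\eta\rangle$. We postpone the following proposition to Section \ref{s:env}.

\begin{prop}\label{env}
There is $b>0$ such that, with $\theta(t)=e^{-b\eps^2t}+\ga$, the following hold for all initial data.
\begin{itemize}
\item[(a)] For each $t\in[R,T_*]$, outside a negligible event, $|A_\pm(\eta_{t-R})-\rho_t(\pm N)|\le C\ga$.
\item[(b)] For each $t\ge0$, outside a negligible event, $|\langle g,\eta_t-\bar\rho\rangle|\le C\theta(t)$ for all $g\in\cW$. The same is true conditionally on $z_t\ne\dead$.
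\end{itemize}
\end{prop}

We also need a comparison proved in the Appendix. Let $q_t$ be the symmetric transition kernel of $K$ labelled stirring particles, set to $0$ on tuples with repeated entries. If $\und x$ lists the sites of $I_\pm$ in any order, then
\begin{equation}\label{stir}
\sum_{\und y\in\La_N^K}\Big|q_R(\und x,\und y)-\prod_{i=1}^Kp_R(\pm N,y_i)\Big|\le\frac{C\log N}\ell\le C\ga .
\end{equation}

\begin{lemma}\label{death}
Let $t\ge2R$, and let $\cD$ be the event that no boundary clock rings in $[t-R,t]$. Then
\begin{equation}\label{Dc}
\PP[z_t\in I,\ \cD^c]\le C\eps R\,\kappa(t)S_t .
\end{equation}
If $t\ge N^2$, then
\begin{equation}\label{death1}
\EE\Big|\EE\big[\chi_\pm(z_t,\eta_t)-K\alpha^{K-1}\one_{z_t=\pm N}\,\big|\,\cF_{t-R}\big]\Big|\le C\eps\,\theta(t)S_t .
\end{equation}
If $t\le T_*$, then
\begin{equation}\label{death2}
\big|\beta_+(t)-K\rho_t(N)^{K-1}\pi_t(N)\big|+\big|\beta_-(t)-K(1-\rho_t(-N))^{K-1}\pi_t(-N)\big|\le C\ga\kappa(t).
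\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(i)--(ii),
\begin{equation}\label{maxpi}
\max_y\pi_{t-R}(y)\le C\kappa(t)S_t .
\end{equation}
Let $k$ be the number of boundary rings in $[t-R,t]$. If $z_{t-R}=y$ and $z_t\in I$, the stirring trajectory started from $y$ at time $t-R$ is in $I$ either at time $t$ or at one of these rings. This condition is independent of $\cF_{t-R}$, and at most $2K(k+1)$ sites $y$ satisfy it. Since $\EE[(k+1)\one_{k\ge1}]\le2\eps jR$, \eqref{Dc} follows from \eqref{maxpi}.

On $\cD$ the motion is pure stirring. Given $(z_{t-R},\eta_{t-R})=(y,\zeta)$ with $y\ne\dead$, and given $\cD$, the probability that $z_t=N$ is $p_R(N,y)$. Under the same conditioning, the expectation of $\chi_+(z_t,\eta_t)$ is
\[
\sum_{x\in I_+}\ \sum_{y_2,\dots,y_K}q_R\big(\und x^{(x)},(y,y_2,\dots,y_K)\big)\prod_{i=2}^K\zeta(y_i)=Kp_R(N,y)A_+(\zeta)^{K-1}+O(e(y)).
\]
Here $\und x^{(x)}$ lists $I_+$ starting with $x$. By \eqref{stir}, the error $e(y)\ge0$ can be chosen independent of $\zeta$, with $\sum_ye(y)\le C\ga$. Using \eqref{Dc} and \eqref{maxpi}, we find for any $a\in[0,1]$ that
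\begin{multline*}
\EE\Big|\EE\big[\chi_+(z_t,\eta_t)-Ka^{K-1}\one_{z_t=N}\,\big|\,\cF_{t-R}\big]\Big|\\
\le C\,\EE\big[p_R(N,z_{t-R})\,|A_+(\eta_{t-R})-a|\big]+C\ga\kappa(t)S_t .
\end{multline*}
Moreover, $\EE[p_R(N,z_{t-R})]\le C\kappa(t)S_t$ by \eqref{maxpi}. For \eqref{death1}, take $a=\alpha$ and use Proposition \ref{env}(b), together with $\langle p_R(N,\cdot),\bar\rho\rangle=\alpha+O(\eps\ell)$. For \eqref{death2}, take $a=\rho_t(N)$ and use Proposition \ref{env}(a). At the left boundary, $1-A_-$ replaces $A_+$, and $1-\bar\rho(-N)=\alpha$.
\end{proof}

Let $\varphi_k$ and $\la^{(0)}<\la^{(1)}<\cdots$ be the eigenfunctions and eigenvalues of
\[
-\tfrac12\varphi''=\la^{(k)}\varphi\quad\text{on }[-1,1],\qquad \varphi'(\pm1)=\mp jK\alpha^{K-1}\varphi(\pm1).
\]
Then $\la^{(0)}=\la$, and we take $\varphi_0(r)=\cos(\omega r)\ge\cos\omega>0$. Put $\phi_k(x)=\varphi_k(\eps x)$ and $V_k=\cL\phi_k+\la^{(k)}\eps^2\phi_k$. By \eqref{genz} and Taylor's formula,
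\begin{equation}\label{V}
V_k=-\frac{\eps j}2\sum_\pm\varphi_k(\pm1)\big[\chi_\pm-K\alpha^{K-1}\one_{z=\pm N}\big]+O_k\big(\eps^2\one_{z\in I}+\eps^3\one_{z\ne\dead}\big).
\end{equation}
By \eqref{death1} and Lemma \ref{basic}(ii),
\begin{equation}\label{Vsmall}
\EE\big|\EE[V_k(z_t,\eta_t)\mid\cF_{t-R}]\big|\le C_k\eps^2\theta(t)S_t,\qquad t\ge N^2 .
\end{equation}
Thus $m_k(t)=\EE[\phi_k(z_t)]$ satisfies
\begin{equation}\label{mk}
|m_k'(t)+\la^{(k)}\eps^2m_k(t)|\le C_k\eps^2\theta(t)S_t,\qquad t\ge N^2 .
\end{equation}
Since $cS_t\le m_0(t)\le S_t$, we get $|(\log m_0)'(t)+\la\eps^2|\le C\eps^2\theta(t)$ for $t\ge N^2$. Integrating, and using $S_t\ge c$ for $t\le N^2$, we obtain \eqref{rate}.\qed

\section{Proof of \eqref{second}}\label{s:second}

Let $y\ne z$ be empty sites of $\eta$. Run the walks $y_t$ and $z_t$ with the same clocks and the same environment $\eta_t$. Let $\si$ be the first time a boundary clock rings while both walks are in the corresponding block. The action of $B_\pm$ depends only on the configuration in $I_\pm$. Hence before $\si$ the walks cannot be at the same site, and the process started from $\eta+\delta_y+\delta_z$ equals $\eta_t+\delta_{y_t}+\delta_{z_t}$.

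Let $\mathcal S_t$ be the event that $\si>t$ and both walks are alive at time $t$. Consider the alternating sum of $\Phi$ over the four coupled processes at time $t$. It is at most $2H$ in absolute value, and it vanishes on $\{\si>t\}\setminus\mathcal S_t$. Taking expectations,
\begin{equation}\label{four}
e^{-\la_Nt}|\nabla_y\nabla_z\Phi(\eta)|\le\|\nabla^2\Phi\|\,\PP[\mathcal S_t]+2H\,\PP[\si\le t].
\end{equation}
We prove the following two bounds, uniformly in the initial data.
\begin{itemize}
\item For every $T\ge1$,
\begin{equation}\label{sig}
\PP[\si\le TN^2]\le C_T\,\eps\log N .
\end{equation}
\item There is $T\ge1$ such that, for all large $N$,
\begin{equation}\label{both}
\PP[\mathcal S_{TN^2}]\le\tfrac12e^{-\la_NTN^2}.
\end{equation}
\end{itemize}
Inserting them in \eqref{four} and maximizing over $y,z,\eta$ gives \eqref{second}.

\begin{proof}[Proof of \eqref{sig}]
Two stirring trajectories with distinct starting points satisfy Liggett's inequality \cite[Proposition VIII.1.7]{Liggett}: for every set $A$,
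\begin{equation}\label{lig}
\PP[X_s\in A,\ X'_s\in A]\le\PP[X_s\in A]\,\PP[X'_s\in A].
\end{equation}
Cut $[0,TN^2]$ at the times when a boundary clock rings while at least one walk is in the corresponding block. By Lemma \ref{basic}(ii), the expected number of pieces is at most $1+C\eps\int_0^{TN^2}\kappa\le C_T$. On each piece the living walks follow stirring trajectories. Suppose a piece starts before $\si$. By \eqref{lig} and the strong Markov property, the conditional expectation of the time in that piece with both walks in $I$ is at most $C\int_0^{TN^2}\kappa^2\le C_T\log N$. Finally, $\si$ occurs at rate at most $\eps j/2$, and only while both walks are in $I$.
\end{proof}

\begin{proof}[Proof of \eqref{both}]
Let $W(t)=\EE[\phi_0(y_t)\phi_0(z_t);\si>t]$, so that $\PP[\mathcal S_t]\le CW(t)$. Before $\si$, a bond clock moves both walks only by exchanging them, and then the product of the two increments of $\phi_0$ is nonpositive. A boundary clock can affect both walks only at time $\si$. Consequently
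\begin{multline*}
W'(t)\le-2\la\eps^2W(t)+\frac{\mathrm d}{\mathrm dt}\PP[\si\le t]\\
+\EE\big[\phi_0(y_t)V_0(z_t,\eta_t)+\phi_0(z_t)V_0(y_t,\eta_t);\ \si>t\big].
\end{multline*}
Let $t\ge N^2$ and $G_t=\phi_0(y_t)\one_{\si>t}$. On the event $\cD$ of Lemma \ref{death}, $|G_t-G_{t-R}|\le C\eps R$ unless the stirring moves $y$ more than $2R$ times in $[t-R,t]$. This has probability at most $e^{-cR}$. By \eqref{V}, $|V_0|\le C\eps\one_{z\in I}+C\eps^3$. Hence \eqref{Dc} and Lemma \ref{basic}(ii) give
\[
\EE\big|(G_t-G_{t-R})V_0(z_t,\eta_t)\big|\le C\eps^3R\le C\eps^2\ga .
\]
By \eqref{Vsmall} and \eqref{rate}, for $N^2\le t\le T_*$,
\[
\big|\EE[G_{t-R}V_0(z_t,\eta_t)]\big|\le C\eps^2\big(e^{-(\la+b)\eps^2t}+\ga\big).
\]
The same bounds hold with $y$ and $z$ exchanged. Integrating from $N^2$ to $TN^2$ and using \eqref{sig},
\[
\limsup_{N\to\infty}\ \max_{y,z,\eta}W(TN^2)\le Ce^{-2\la T}+C\int_1^Te^{-2\la(T-\tau)}e^{-(\la+b)\tau}\dd\tau,
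\]
with $C$ independent of $T$. The right side is $o(e^{-\la T})$ as $T\to\infty$, while $N^2\la_N\to\la$ by \eqref{rate}. This proves \eqref{both}.
\end{proof}

\section{Proof of Proposition \ref{env}}\label{s:env}

We use the Bernstein inequality for martingales (see \cite{vdG}). If $\mathcal M_0=0$, the jumps of $\mathcal M$ are at most $a$ in size, and $\langle\mathcal M\rangle_t\le v$, then
\begin{equation}\label{bern}
\PP[|\mathcal M_t|\ge x]\le2\exp\{-x^2/(2v+2ax)\}.
\end{equation}

\begin{lemma}\label{conc}
For $g\in\cW$ and $t\le T_*$, the event $|\langle g,\eta_t-\rho_t\rangle|>\ga$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{rw}, $\|p_ug\|_\infty\le C\min\{\ell^{-1},\kappa(u)\}$. With $s=t\wedge N^{3/2}$, Dynkin's formula gives
\[
\langle g,\eta_t\rangle=\langle p_sg,\eta_{t-s}\rangle+\mathcal M+\mathcal R,\qquad |\mathcal R|\le\eps j\int_0^s\|p_ug\|_\infty\dd u\le CN^{-1/4}.
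\]
Here $\mathcal M$ is the final value of a martingale with jumps at most $C/\ell$ and predictable quadratic variation at most
\[
\int_0^s\Big(\frac12\sum_x\big(p_ug(x+1)-p_ug(x)\big)^2+\eps j\|p_ug\|_\infty^2\Big)\dd u\le\frac12\|g\|_2^2+C\eps\log N\le\frac C\ell .
\]
By \eqref{bern}, $\PP[|\mathcal M|>\ga/3]\le2e^{-c\ell\ga^2}\le2e^{-cN^{1/15}}$. If $s=t$, the term $\langle p_sg,\eta_{t-s}\rangle$ is deterministic. Otherwise $\|p_sg\|_\infty\le CN^{-3/4}$, and by Lemma \ref{basic}(iv) this term is within $CN^{-1/4}\log^3N$ of its mean outside a negligible event.
\end{proof}

Let $R\le t\le T_*$. A boundary clock rings in $[t-R,t]$ with probability at most $j\ga$, so $\rho_t(\pm N)=\EE[A_\pm(\eta_{t-R})]+O(\ga)$. Part (a) now follows from Lemma \ref{conc}.

Define
\[
J_+(t)=1-\EE\prod_{x\in I_+}\eta_t(x),\qquad J_-(t)=1-\EE\prod_{x\in I_-}(1-\eta_t(x)).
\]
Discarding boundary rings in $[t-R,t]$ again and using \eqref{stir}, we get $J_+(t)=1-\EE[A_+(\eta_{t-R})^K]+O(\ga)$, and similarly for $J_-$. By part (a), for $R\le t\le T_*$,
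\begin{equation}\label{J}
J_+(t)=1-\rho_t(N)^K+O(\ga),\qquad J_-(t)=1-(1-\rho_t(-N))^K+O(\ga).
\end{equation}

The mean density satisfies $\partial_t\rho_t=\cL^0\rho_t+\frac{\eps j}2(s_+-s_-)$, where $s_\pm\ge0$ is supported in $I_\pm$ and has total mass $J_\pm(t)$. Moving these sources to $\pm N$, define
\begin{equation}\label{rhotilde}
\tilde\rho_t(x)=p_t\eta_0(x)+\frac{\eps j}2\int_0^t\big[p_{t-s}(N,x)J_+(s)-p_{t-s}(-N,x)J_-(s)\big]\dd s .
\end{equation}
By \eqref{rw}, $\|\rho_t-\tilde\rho_t\|_\infty\le C\eps\log N$ for $t\le T_*$. By \eqref{deflam}, $\cL^0\bar\rho=-\frac{\eps j}2(1-\alpha^K)(\delta_N-\delta_{-N})$. Hence \eqref{J} shows that $v_t=\tilde\rho_t-\bar\rho$ solves, on $[R,T_*]$,
\[
\partial_tv_t=\mathcal H_tv_t+O(\eps\ga)\one_{|x|=N},\qquad \mathcal H_t=\cL^0-\frac{\eps j}2\sum_\pm a_\pm(t)\one_{x=\pm N}.
\]
The coefficients $a_\pm(t)$ are the difference quotients of $\rho\mapsto\rho^K$ between $\alpha$ and $\rho_t(N)$, respectively $1-\rho_t(-N)$. In particular, $a_\pm(t)\ge\alpha^{K-1}$.

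Put $b^{-1}=1+6/(j\alpha^{K-1})$ and $\psi(x)=b^{-1}-(\eps x)^2$. Then $c\le\psi\le b^{-1}$, and a direct computation gives $\mathcal H_t\psi\le-\eps^2-\eps\one_{|x|=N}$. So for large $C$ the function $C\theta(t)\psi$ is a supersolution of the equations for $\pm v_t$, and it dominates $|v_R|$ at time $R$. By the maximum principle,
\[
\|\rho_t-\bar\rho\|_\infty\le C\theta(t),\qquad R\le t\le T_* .
\]
This is trivial for $t\le R$. Together with Lemma \ref{conc} and $|\cW|\le CN$, it proves the first assertion of (b) for $t\le T_*$. For $t>T_*$, use the Markov property at time $t-T_*$ and $\theta(T_*)\le2\ga$. The conditional assertion follows from \eqref{transfer}.\qed

\section{Proof of Theorem \ref{T2}}

\begin{proof}[Proof of (a)]
Fix $k\ge1$. For large $N$, $\la^{(k)}-N^2\la_N\ge c$. By \eqref{mk} and \eqref{main},
\[
\frac{|m_k(t)|}{S_t}\le C_ke^{-c\eps^2t}+C_k\int_{N^2}^te^{-c\eps^2(t-s)}\theta(s)\,\eps^2\dd s ,
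\]
and this tends to $0$ along $t=t_N$. So every weak limit of the conditional laws gives integral zero to all $\varphi_k$ with $k\ge1$. The span of $\{\varphi_k\}_{k\ge0}$ is dense in $H^1(-1,1)$, hence in $C[-1,1]$. By orthogonality, the limit is a multiple of $\varphi_0(r)\dd r$, so it equals $\nu$.
\end{proof}

\begin{proof}[Proof of (b)]
We first treat times of order $N^2$. Let $G_\tau$ be the Neumann heat kernel of $\frac12\partial_r^2$ on $[-1,1]$. Write $\rho_+(s)=\rho(1,s)$ and $\rho_-(s)=1-\rho(-1,s)$. The mild form of \eqref{pde} is
\begin{align}
\rho(r,\tau)&=\int_{-1}^1G_\tau(r,r')\rho_0(r')\dd r'+\frac j2\sum_\pm\pm\int_0^\tau G_{\tau-s}(r,\pm1)\big(1-\rho_\pm(s)^K\big)\dd s,\label{mild1}\\
u(r,\tau)&=G_\tau(r,r_0)-\frac{jK}2\sum_\pm\int_0^\tau G_{\tau-s}(r,\pm1)\rho_\pm(s)^{K-1}u(\pm1,s)\dd s,\label{mild2}
\end{align}
in the class $0\le\rho_\pm\le1$, $|u(\pm1,\tau)|\le C(1+\tau^{-1/2})$. Since $G_\tau\le C(1+\tau^{-1/2})$, iterating the equations at $r=\pm1$ proves uniqueness. Existence follows from the limit taken next.

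By the local limit theorem, $Np_{\tau N^2}(x,y)-G_\tau(\eps x,\eps y)\to0$, uniformly in $x,y$ and locally uniformly in $\tau>0$. Consider the functions $\rho_{\tau N^2}(\pm N)$ and $N\pi_{\tau N^2}(\pm N)$. By Lemma \ref{basic}(ii), they obey the bounds of the above class. They solve \eqref{mild1}--\eqref{mild2} at $r=\pm1$ up to errors that vanish locally uniformly in $\tau>0$. For the first equation this follows from \eqref{J} and \eqref{rhotilde}, and for the second from \eqref{duh} and \eqref{death2}.

The right sides of these equations are equicontinuous on compact subsets of $(0,\infty)$. By compactness and uniqueness, the functions converge to $\rho(\pm1,\tau)$ and $u(\pm1,\tau)$. Using \eqref{death2} once more,
\[
S_{\tau N^2}=1-\frac j2\sum_\pm\int_0^\tau N\beta_\pm(sN^2)\dd s\ \longrightarrow\ 1-\frac{jK}2\sum_\pm\int_0^\tau\rho_\pm(s)^{K-1}u(\pm1,s)\dd s=U(\tau).
\]
Since $S$ is monotone and $U$ is continuous, the convergence is locally uniform on $[0,\infty)$.

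We next treat longer times. Write $h_N=h(z^N,\eta^N)$. We claim that
\begin{equation}\label{ratio}
e^{\la_Nt_N}S_{t_N}/h_N\to1\qquad\text{whenever }t_N/N^2\to\infty .
\end{equation}
Suppose first that $t_N\ge T_*$. By \eqref{hlip} and \eqref{hbounds}, the functions $r\mapsto\bar h(\lfloor Nr\rfloor)$ are uniformly bounded and asymptotically equicontinuous. By \eqref{hbar} and part (a),
\[
e^{-\la_Nt_N}h_N/S_{t_N}=\int\bar h(\lfloor Nr\rfloor)\,\nu(\mathrm dr)+o(1).
\]
The integral does not depend on the sequence $t_N$. By the definition of $h$, the left side tends to $1$ if $t_N$ grows fast enough. So the integral tends to $1$, and \eqref{ratio} follows in this case.

Suppose now that $t_N\le T_*$. By part (a), $m_0(t)/S_t\to\nu(\varphi_0)$ both at $t=t_N$ and at $t=T_*$. By \eqref{mk} and Theorem \ref{T1}, $\log(e^{\la_Nt}m_0(t))$ changes between these times by at most
\[
C\eps^2\int_{t_N}^{T_*}\theta(s)\dd s\le Ce^{-b\eps^2t_N}+C\ga\log^2N\to0 .
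\]
This reduces \eqref{ratio} to the previous case.

Finally, put $F_N(\tau)=e^{\la_NN^2\tau}S_{\tau N^2}$ and $F(\tau)=e^{\la\tau}U(\tau)$. We have $c\le F_N\le C$, and $F_N\to F$ locally uniformly. By \eqref{ratio},
\[
\lim_{T\to\infty}\ \limsup_{N\to\infty}\ \sup_{\tau\ge T}|F_N(\tau)-h_N|=0 .
\]
Hence $F$ has a limit $\mathfrak a\in[c,C]$ at infinity, $h_N\to\mathfrak a$, and $F_N/F\to1$ uniformly on $[0,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

We postpone the following smoothing estimate: there is $t_1\le CN^2$ such that
\begin{equation}\label{smooth}
\|\nabla P_{t_1}f\|\le CN^{-1/2}\|f\|_\infty\qquad\text{for all }f.
\end{equation}
Together with \eqref{contr} and \eqref{main}, it gives $d_N(t)\le C\sqrt Ne^{-\la_Nt}$ for $t\ge t_1$. For $t\le t_1$ this bound is trivial.

\begin{proof}[Proof of the lower bounds]
Let $\und1$ and $\und0$ be the full and the empty configuration. By \eqref{Phi}, \eqref{DPhi} and \eqref{hbounds},
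\[
\Phi(\und1)-\Phi(\und0)\ge cN,\qquad \|\Phi\|_\infty\le CN,\qquad \Gamma\Phi\le C\eps .
\]
For any initial configuration,
\[
\operatorname{Var}\Phi(\eta_t)=\int_0^te^{-2\la_N(t-s)}\EE[\Gamma\Phi(\eta_s)]\dd s\le CN .
\]
Letting $t\to\infty$, the same bound holds under $\mu$. Starting from one of $\und0,\und1$, we have $|\EE\Phi(\eta_t)|\ge cNe^{-\la_Nt}$, while $\mu(\Phi)=0$. Chebyshev's inequality gives $1-d_N(t)\le CN^{-1}e^{2\la_Nt}$.

Put $t_2=\log N/(2\la_N)$. As $d_N$ is nonincreasing, it remains to show that $d_N(t_2+s)\ge ce^{-\la_Ns}$ for $s\ge0$. Let $f$ be $\Phi$ truncated at $\pm a\sqrt N$, where $a\ge1$, and let $g=\Phi-f$. Killing only lowers the expectation of a nonnegative function, so
\[
\frac{\mathrm d}{\mathrm ds}\EE\big[\Phi(\eta_s)^2;z_s\ne\dead\big]\le-2\la_N\EE\big[\Phi(\eta_s)^2;z_s\ne\dead\big]+C\eps S_s .
\]
By \eqref{main}, $\EE_{z,\eta}[\Phi(\eta_s)^2;z_s\ne\dead]\le e^{-\la_Ns}(\Phi(\eta)^2+CN)$. Now $0\le\nabla_zg\le H\one_{|\Phi|>a\sqrt N/2}$. So \eqref{inter} and the Markov and Cauchy--Schwarz inequalities give
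\begin{equation}\label{tail}
\nabla_zP_sg(\eta)\le\frac C{a\sqrt N}\,e^{-\la_Ns}\big(|\Phi(\eta)|+\sqrt N\big).
\end{equation}

Let $\eta^-\le\eta^+$ be the states at time $t_2$ of the processes started from $\und0$ and $\und1$ with the same clocks. Put $\Phi_*=\max_\pm|\Phi(\eta^\pm)|$. Then $\EE[\Phi_*^2]\le CN$. By \eqref{hbounds}, an increasing path from $\eta^-$ to $\eta^+$ has at most $C\Phi_*$ steps, and $|\Phi|\le\Phi_*$ along it. Summing \eqref{tail} along the path and taking expectations,
\[
P_{t_2+s}g(\und1)-P_{t_2+s}g(\und0)\le Ca^{-1}\sqrt Ne^{-\la_Ns}.
\]
The same difference for $\Phi$ is at least $c\sqrt Ne^{-\la_Ns}$. For a large constant $a$, the difference for $f$ is therefore at least $\frac c2\sqrt Ne^{-\la_Ns}$. It is also at most $4a\sqrt N\,d_N(t_2+s)$.
\end{proof}

The formula for the mixing time follows from these bounds, since $t_2=N^2\log N/(2\la)+o(N^2)$ by Theorem \ref{T1}.

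To prove \eqref{smooth}, we first show that the environment reveals little about the position of the walk.

\begin{lemma}\label{hide}
Let $\hat\pi_s(x)=\PP_{z,\eta}[z_s=x\mid\eta_s]$ for $x\in\La_N$. There is $t_0\le CN^2$ such that, for all initial data,
\[
\int_{t_0}^{t_0+N^2}\EE\|\hat\pi_s\|_\infty^2\dd s\le C .
\]
The same holds when conditioning on $\xi_s$ instead of $\eta_s$.
\end{lemma}

\begin{proof}
The map $\zeta\mapsto1-\zeta(-\,\cdot)$ preserves the dynamics and reverses the order of configurations. So the second assertion follows from the first.

For a subprobability $\pi$ on the empty sites of a configuration $\zeta$, let
\[
\cE(\pi,\zeta)=\ell^{-3}\sum(\pi(x)-\pi(y))^2,
\]
where the sum is over pairs of empty sites with $0<y-x\le4\ell$. Set
\[
Q(s)=\EE\|\hat\pi_s\|_2^2,\qquad Z(s)=\EE\|\hat\pi_s\|_\infty^2,\qquad \cE(s)=\EE\,\cE(\hat\pi_s,\eta_s).
\]
Since $\|\pi\|_2^2\le\|\pi\|_\infty$, we have $Q^2\le Z$.

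\emph{Step 1: a Nash inequality.} Call $\zeta$ regular if every interval of $\ell$ sites contains at least $(1-\alpha)\ell/2$ empty sites. By Proposition \ref{env}(b), there is a constant $T_1$ such that, for $s\ge T_1N^2$, $\eta_s$ is regular outside a negligible event.

Partition $\La_N$ into intervals of length between $\ell$ and $2\ell$. Let $\pi_k$ be the mean of $\pi$ over the empty sites of the $k$th interval. If $\zeta$ is regular and $x$ is an empty site of that interval, then
\[
(\pi(x)-\pi_k)^2\le C\ell^2\cE(\pi,\zeta),\qquad \sum_k(\pi_{k+1}-\pi_k)^2\le C\ell\,\cE(\pi,\zeta),\qquad \sum_k\pi_k\le C/\ell .
\]
Fix $a\in(0,1]$ and take $N$ so large that $\ell^2\le aN$. Every interval belongs to a run of $\lfloor aN/\ell\rfloor$ consecutive ones, and one of these has $\pi_k\le C/(aN)$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{nash}
Z(s)\le C_1aN\,\cE(s)+C_1(aN)^{-2},\qquad s\ge T_1N^2,
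\end{equation}
with $C_1$ independent of $a$.

\emph{Step 2: dissipation.} We claim that
\begin{equation}\label{diss}
Q(s+R)\le Q(s)-c_2R\,\cE(s)+C_2\eps R\,Z(s).
\end{equation}
Fix $\zeta$ and $\pi$ as above and start the environment from $\zeta$. Let $\Theta(x)$ be the position at time $R$ of the walk started from $(x,\zeta)$, and put $\Pi=\sum_x\pi(x)\delta_{\Theta(x)}$. By the Markov property at time $s$ and Jensen's inequality, it suffices to prove
\begin{equation}\label{diss2}
\EE\big\|\EE[\Pi\mid\eta_R]\big\|_2^2\le\|\pi\|_2^2-c_2R\,\cE(\pi,\zeta)+C_2\eps R\|\pi\|_\infty^2 .
\end{equation}

Suppose there are $k$ boundary rings in $[0,R]$. At most $Kk$ stirring trajectories are in the corresponding block at one of these rings. A walk started on any other trajectory follows it up to time $R$ and shares its site with no other walk. Hence
\begin{equation}\label{merge}
\|\Pi\|_2^2\le\|\pi\|_2^2+K^2k^2\|\pi\|_\infty^2,\qquad \EE[k^2]\le C\eps R .
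\end{equation}

The pairs appearing in $\cE$ can be split into $8\ell$ matchings, two for each distance. One of them, $\mathfrak M$, satisfies
\[
\sum_{\{x,y\}\in\mathfrak M}(\pi(x)-\pi(y))^2\ge R\,\cE(\pi,\zeta)/8 .
\]
Realize the stirring by rate one bond clocks, with a fair coin deciding at each ring whether the exchange takes place. Say that a pair of $\mathfrak M$ \emph{meets} if, before time $R$, a bond rings while the two trajectories are at its endpoints. Until then, their distance decreases at rate $1$ and increases at rate at most $1$, counting the meeting as a decrease to $0$. So each pair meets with probability at least $c$.

Reversing the coin at the first meeting of a pair exchanges its two trajectories from that time on. It changes no other trajectory and no first meeting time. These reversals commute and preserve the law of the construction. On $\{k=0\}$ they also preserve $\eta_R$, because both sites of each pair are empty. Let $\bar\Pi$ be the average of $\Pi$ over all combinations of reversals on $\{k=0\}$, and let $\bar\Pi=\Pi$ otherwise. Then $\EE[\Pi\mid\eta_R]=\EE[\bar\Pi\mid\eta_R]$, and on $\{k=0\}$,
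\[
\|\bar\Pi\|_2^2=\|\pi\|_2^2-\frac12\sum_{\{x,y\}\in\mathfrak M\text{ meets}}(\pi(x)-\pi(y))^2 .
\]
The event $\{k=0\}$ is independent of the stirring and has probability at least $1/2$. Jensen's inequality and \eqref{merge} now give \eqref{diss2}.

\emph{Step 3: iteration.} Choose $a$ with $c_2/(C_1a)\ge C_2+1$. By \eqref{nash} and \eqref{diss},
\begin{equation}\label{iter}
Q(s+R)\le Q(s)-\eps R\big(Z(s)-C_3^2\eps^2\big),\qquad s\ge T_1N^2 .
\end{equation}
If $Q(s)\ge2C_3\eps$, then $Z\ge Q^2$ gives $1/Q(s+R)\ge1/Q(s)+\eps R/2$. If $Q(s)<2C_3\eps$, then $Q(s+R)\le3C_3\eps$.

Put $t_0=(T_1+1)N^2$ and let $s\ge t_0$. If $Q(s)>3C_3\eps$, the first alternative holds at each of the preceding $\lfloor N^2/R\rfloor$ steps, so $1/Q(s)\ge N/4$. Thus $Q(s)\le C\eps$ in all cases. Integrating \eqref{iter} over $[t_0,t_0+N^2]$,
\[
\eps R\int_{t_0}^{t_0+N^2}Z(s)\dd s\le\int_{t_0}^{t_0+R}Q(s)\dd s+C_3^2\eps R\le C\eps R .\qedhere
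\]
\end{proof}

\begin{proof}[Proof of \eqref{smooth}]
There is a smooth function $\vartheta$ on $[0,1]$, equal to $1$ near $0$ and to $0$ near $1$, with $|\vartheta^{(k)}|\le C^{k+1}(k!)^{3/2}$ for all $k$. Such cutoff functions exist in every Gevrey class of order greater than one. As in \cite{MRR}, set
\[
w(r,\tau)=\sum_{k\ge0}\frac{(-2)^k\vartheta^{(k)}(\tau)}{(2k)!}\,r^{2k},\qquad (r,\tau)\in[-1,1]\times[0,1].
\]
The series and all its derivatives converge uniformly. We have $\partial_\tau w+\frac12\partial_r^2w=0$, $w(\cdot,0)=1$ and $w(\cdot,1)=0$. Put $t_1=t_0+N^2$ and $w_s(x)=w(\eps x,\eps^2(s-t_0))$ for $s\in[t_0,t_1]$. Then
\begin{equation}\label{wb}
|w_s(x+1)-w_s(x)|\le C\eps,\qquad |(\partial_s+\cL^0)w_s(x)|\le C\eps^3+C\eps\one_{|x|=N}.
\end{equation}

Let $\|f\|_\infty\le1$, $g_s=P_{t_1-s}f$ and $Y_s=g_s(\xi_s)-g_s(\eta_s)$. The process $Y$ is a martingale bounded by $2$. It vanishes after the death of the walk, and $Y_0=\nabla_zP_{t_1}f(\eta)$. The expectation of $w_s(z_s)Y_s$ equals $Y_0$ at $s=t_0$ and equals $0$ at $s=t_1$.

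Since $Y$ is a martingale, the drift of $w_s(z_s)Y_s$ is
\[
\partial_sw_s(z_s)\,Y_s+\sum_{\text{clocks}}(\text{rate})\,\big(w_s(z')-w_s(z_s)\big)\,Y',
\]
where $z'$ and $Y'$ are the values after a ring of the given clock. Deaths contribute nothing, because then $Y'=0$. The other boundary jumps contribute $O(\eps^2\one_{z_s\in I})$. For the bond $(x,x+1)$ we have $Y'=Y_s+D_xg_s(\xi_s)-D_xg_s(\eta_s)$. Moreover, $\xi_s=B_+\eta_s$ if $z_s=N$, and $\eta_s=B_-\xi_s$ if $z_s=-N$. By \eqref{wb}, the drift is therefore bounded in absolute value by
\[
C\eps\big[a_s(z_s,\eta_s)+a_s(z_s,\xi_s)\big]+C\eps^3+C\eps^2\one_{z_s\in I},
\]
where
\[
a_s(x,\zeta)=|D_{x-1}g_s(\zeta)|+|D_xg_s(\zeta)|+\sum_\pm\one_{x=\pm N}\,|g_s(B_\pm\zeta)-g_s(\zeta)| .
\]
Here bonds outside $\La_N$ are omitted and $a_s(\dead,\cdot)=0$. By Lemma \ref{basic}(ii), the last two terms of the bound contribute $O(\eps)$ after integration over $[t_0,t_1]$.

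By the Cauchy--Schwarz inequality, $\sum_xa_s(x,\zeta)\le C\sqrt{N\,\Gamma g_s(\zeta)}$. Conditioning on $\eta_s$, we obtain
\[
\int_{t_0}^{t_1}\EE[a_s(z_s,\eta_s)]\dd s\le C\sqrt N\Big(\int_{t_0}^{t_1}\EE\|\hat\pi_s\|_\infty^2\dd s\Big)^{1/2}\Big(\int_0^{t_1}\EE[\Gamma g_s(\eta_s)]\dd s\Big)^{1/2}.
\]
The first integral on the right is bounded by Lemma \ref{hide}. The second equals $\operatorname{Var}f(\eta_{t_1})\le1$. The term with $\xi_s$ is treated in the same way. Hence $|Y_0|\le C\eps\sqrt N+C\eps$, which is \eqref{smooth}.
\end{proof}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\begin{proof}[Proof of Lemma \ref{basic}]
(i) By the Markov property it suffices to take $t=0$. The walk follows its stirring trajectory $X$ until a boundary clock rings while $X$ is in the corresponding block. So
\[
\pi_{N^2}(A)\ge\EE\big[e^{-\Xi};X_{N^2}\in A\big],\qquad \Xi=\frac{\eps j}2\int_0^{N^2}\one_{X_s\in I}\dd s .
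\]
By \eqref{rw}, $\EE[\Xi]\le C$ and $\PP[X_{N^2}\in A]\ge ca$. Jensen's inequality, conditionally on $X_{N^2}\in A$, gives $\pi_{N^2}(A)\ge cae^{-C/a}$.

(ii) Let $t\le N^2$. Dropping the negative term in \eqref{duh} gives $\pi_t(x)\le C\kappa(t)+C\eps\log N$. Inserting this bound in the last integral of \eqref{duh} gives $\pi_t(x)\le C\kappa(t)$. Also $S_t\ge c$ by (i). For $t>N^2$, the Markov property and (i) give $\pi_t(x)\le C\eps S_{t-N^2}\le C\eps S_t$.

(iii) Suppose $\eta(x)\ne\eta(x+1)$. Run the processes from $\eta$ and $\eta^{x,x+1}$ with the same clocks, with one exception: when the two discrepancies are at the endpoints of a bond, use independent clocks on that bond. A ring of either clock makes the configurations equal.

The discrepancies then move as coalescing random walks $X\le X'$, started from $x$ and $x+1$ and independent of the boundary clocks. This description holds up to the first time $\si$ when a boundary clock rings with a discrepancy in its block. After $\si$ we use common clocks, so the configurations never differ at more than two sites. If $\varsigma$ is the coalescence time of $X$ and $X'$, then
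\[
|D_xP_tf(\eta)|\le2\|\nabla f\|\big(\PP[\varsigma>t]+\PP[\si<\varsigma]\big).
\]
Before $\varsigma$, the difference $X'-X$ decreases at rate $1$ and increases at rate at most $1$. Hence $\PP[\varsigma>t]\le C(1+t)^{-1/2}$.

For $y\in I_+$, let $m$ be the mean of $\one_{[y,N]}$ over $\La_N$, and put $\psi=\int_0^\infty(p_s\one_{[y,N]}-m)\dd s$. Then $-\cL^0\psi=\one_{[y,N]}-m$. Summing this equation over the sites to the right of $x$ gives $\psi(x+1)-\psi(x)\le2K$. Therefore
\[
\int_0^\infty\PP[X_s<X'_s=y]\dd s\le\int_0^\infty\PP[X_s<y\le X'_s]\dd s=\psi(x+1)-\psi(x)\le2K .
\]
The symmetric bound holds for $X$ in $I_-$. So the expected time before $\varsigma$ with a discrepancy in $I$ is at most $4K^2$, and $\PP[\si<\varsigma]\le C\eps$.

(iv) By (iii) and \eqref{contr}, $\Gamma(P_sf)\le CN\kappa(s)^2\|\nabla f\|^2$. The martingale $P_{t-s}f(\eta_s)$ thus has predictable quadratic variation at most $CN\log^2N\,\|\nabla f\|^2$. Its jumps are at most $2\|\nabla f\|$, and \eqref{bern} applies.
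\end{proof}

\begin{proof}[Proof of \eqref{stir}]
Let $F:\La_N^K\to[-1,1]$ and $F_u=p_u^{\otimes K}F$. On tuples with distinct entries, the generators of stirring and of independent particles differ only through adjacent pairs. If two coordinates are at adjacent sites $y,y'$, their contribution to the difference, applied to $F_u$, is
\[
\tfrac12\big[F_u(y,y')+F_u(y',y)-F_u(y,y)-F_u(y',y')\big],
\]
where the other coordinates are not shown. In absolute value this is at most $\|p_u(y,\cdot)-p_u(y',\cdot)\|_1^2\le C/(1+u)$.

By \eqref{lig} with $A=\{y,y+1\}$, summed over $y$, two stirring particles are adjacent at time $u$ with probability at most $C\kappa(u)$. Duhamel's formula gives
\[
|q_RF(\und x)-F_R(\und x)|\le C\int_0^R\frac{\kappa(u)}{1+R-u}\dd u\le\frac{C\log N}\ell .
\]
By \eqref{rw}, moving every starting point to $\pm N$ changes $F_R$ by at most $C/\ell$. Taking the supremum over $F$ proves \eqref{stir}.
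\end{proof}

\end{document}
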